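# A short proof for line-constrained disk coverage, with optimal running time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given $n$ points in the plane and $m$ weighted disks centered on a line, and we want a minimum-weight set of disks covering the points. Let $N=n+m$. Pedersen and Wang solved this problem in $O(N\log N+\kappa\log m)$ time, where $\kappa$ is the number of intersecting pairs of disks. With separate algorithms they obtained $O(N\log N)$ for unit disks and for the $L_1$ and $L_\infty$ metrics. We prove all these results by one short argument, which also removes the term $\kappa\log m$. Inserting the disks in order of weight shows that the problem is an interval covering problem with at most $n+4m$ intervals.

## 1. Introduction

Disks and half-planes are closed, weights are nonnegative, and the model of computation is the real RAM.

### Previous results

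Pedersen and Wang [1] solved the Euclidean problem in $O(N\log N+\kappa\log m)$ time, or alternatively in $O(nm\log N)$ time. Here $\kappa$ can be $\Theta(m^2)$. They solved the one-dimensional, unit-disk, $L_1$ and $L_\infty$ cases in $O(N\log N)$ time. They also proved an $\Omega(N\log N)$ lower bound for algebraic decision trees, and asked whether the Euclidean case has a faster algorithm.

Liu and Wang [2] studied two closely related weighted problems: covering by lower half-planes, and covering by unit disks whose centers are separated from the points by a line. They gave a short $O(nm+n\log n)$ dynamic program, whose correctness they derive from [1]. Using hierarchical cuttings, they implemented it in $O(n\sqrt m\log^2m+N\log N)$ time. The lifting $(x,y)\mapsto(x,x^2+y^2)$ transfers these bounds to our Euclidean problem, but neither implies the bound of [1] when $\kappa$ is small.

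For *unweighted* lower half-planes, $O(N\log N)$ time was achieved by Wang and Xue [3] and by Liu and Wang [4]. I know of no earlier near-linear bound for weighted lower half-planes or for the weighted Euclidean problem.

### What is new

**Theorem 1.** *In each of the metrics $L_1$, $L_2$ and $L_\infty$, given $n$ points and $m$ weighted disks of arbitrary radii centered on the $x$-axis, one can find a minimum-weight cover, or report that none exists, in $O(N\log N)$ time and $O(N)$ space.*

This implies every upper bound of [1] listed above (note that $N\le 2nm$). It matches their lower bound and answers their question. The algorithm is deterministic and assumes no general position.

The proof is also simpler. The Euclidean proof in [1] counts and lists *all* maximal runs of consecutive points covered by a disk. That requires a geometric case analysis of conflicting runs, a sweep through the crossings of the circles, and a family of search trees that are split and merged, with a further charging argument for the merges. The other cases need their own arguments.

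We instead skip runs that a lighter disk already covers. One short lemma (Lemma 4) identifies $O(N)$ runs that suffice, and binary searches find them. All metrics are treated together, and the only geometric fact needed is the convexity of $|u|^q$. We use no circle crossings, no cuttings as in [2], and no polygon ray-shooting structure as in [3]. Sections 2–4 are the whole proof and assume only sorting, heaps and balanced search trees.

### Borrowed ideas

The reduction to runs and the dynamic program in Step 4 appear in [1]. The envelope proof of that reduction (Lemma 3) follows [3]; see also [5]. Wang and Xue [3] use the envelope of all the half-planes to keep one run per half-plane in the unweighted case. Lemma 4 is a weighted counterpart of their result, and is the new ingredient. Monotonicity of minima in Monge matrices is classical [6]. Step 3 is a simple kinetic tournament [7], whose switches correspond to the hull bridges of [8].

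## 2. From disks to a matrix

An $n\times m$ matrix $A$ is *Monge* if

$$A(i,s)+A(j,t)\le A(i,t)+A(j,s)\qquad\text{whenever } i<j,\ s<t.$$

We use two restatements of this inequality.

- **(M1)** For $s<t$, the difference $A(i,s)-A(i,t)$ is nondecreasing in $i$.
- **(M2)** For $i<j$, the difference $A(i,s)-A(j,s)$ is nondecreasing in $s$.

Say that column $s$ *covers* row $i$ if $A(i,s)\le0$.

**Theorem 2.** *Let $A$ be an $n\times m$ Monge matrix with weighted columns. Suppose an entry can be compared with another entry, or with $0$, in constant time. Then one can find a minimum-weight set of columns covering all rows, or report that none exists, in $O(N\log N)$ time and $O(N)$ space.*

**Proof of Theorem 1 from Theorem 2.** Sort the points $(x_i,y_i)$ by $x_i$. Sort the disks, with centers $(c_s,0)$ and radii $\rho_s$, by $c_s$. Break ties arbitrarily. If $g$ is convex, every matrix of the form

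$$A(i,s)=g(x_i-c_s)+\alpha_i+\beta_s \tag{1}$$

is Monge. Indeed, for $i<j$ and $s<t$, the two numbers $x_i-c_s$ and $x_j-c_t$ lie between the two numbers $x_i-c_t$ and $x_j-c_s$, and both pairs have the same sum.

For $L_q$ with $q\in\{1,2\}$, take

$$A(i,s)=|x_i-c_s|^q+|y_i|^q-\rho_s^q .$$

Then column $s$ covers row $i$ exactly when disk $s$ contains point $i$.

For $L_\infty$, replace $\rho_s^q$ by $2\rho_s^q$ and let $q$ be sufficiently large. Then $A(i,s)\le 0$ exactly when $\max(|x_i-c_s|,|y_i|)\le\rho_s$. We never need to compute $q$. Each of the finitely many possible comparisons asks for the sign of a sum of at most six terms $k\,a^q$ with $a\ge 0$. Combine terms with equal bases and drop zero terms. For large $q$, the sign is that of the coefficient of the largest remaining base, or zero if no term remains. ∎

It remains to prove Theorem 2. We continue to call the rows *points* and the columns *disks*. Intervals are intervals of integers.

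## 3. A linear number of intervals suffices

A *run* of a disk $s$ is a maximal interval of points that are all covered by $s$. Its weight is the weight of $s$.

Given a nonempty set $C$ of disks, the *owner* of point $i$ is the disk $s\in C$ minimizing $A(i,s)$, with ties going to the smaller index. Owners have two properties.

- If any disk of $C$ covers a point, then its owner does.
- The owner is a nondecreasing function of $i$. Indeed, by (M1), if $s<t$ and $A(i,t)<A(i,s)$, then the same holds at every later point.

So the points owned by one disk, if there are any, form an interval. We call it a *block*.

**Lemma 3.** *The minimum weight of a cover by disks equals the minimum weight of a cover by runs.*

*Proof.* Replacing runs by their disks gives a cover of no greater weight. Conversely, let $C$ be a cover by disks, and take owners with respect to $C$. Each block is covered by its owner, so it lies in one run of its owner. These runs cover all points, and there is at most one for each disk of $C$. ∎

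There can be $\Theta(nm)$ runs, but few are needed. Order the disks by weight, breaking ties arbitrarily; *lighter* means earlier in this order. Insert the disks into $C$ one at a time, lightest first.

Consider the insertion of $s$. The words *old* and *new* refer to the moments just before and just after it. Define

- $\ell$ as the last point whose new owner has index less than $s$, or $0$ if there is none;
- $r$ as the first point whose new owner has index greater than $s$, or $n+1$ if there is none.

Thus $s$ takes over the possibly empty *window* $W_s=[\ell+1,r-1]$, and all other points keep their owners.

A point $i$ covered by $s$ is a *seed* of $s$ if at least one of the following holds:

- **(a)** $i=\ell$ or $i=r$;
- **(b)** $i\in W_s$ and $i$ is the first point of an old block;
- **(c)** no lighter disk covers $i$.

**Lemma 4.** *The disks have at most $n+4m$ seeds in total. Every run of a disk $s$ contains a seed of $s$ or is contained in a run of a lighter disk.*

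*Proof.* There are at most $2m$ seeds of type (a) and at most $n$ of type (c). For type (b), consider the set of first points of blocks. Inserting $s$ deletes the members of this set that lie in $W_s$, and then adds at most two members, $\ell+1$ and $r$. So there are at most $2m$ deletions overall. Each seed of type (b) corresponds to a different deletion.

Now let $I$ be a run of $s$ containing no seed of $s$. We find one lighter disk $t$ that covers all of $I$. By (a), $I$ lies entirely before $\ell$, entirely after $r$, or inside $W_s$.

- *Before $\ell$.* Let $t<s$ be the new owner of $\ell$. It is lighter than $s$, and $A(\ell,t)\le A(\ell,s)$. By (M1), $A(i,t)\le A(i,s)\le0$ for all $i\in I$.
- *After $r$.* The same argument applies to the new owner $t>s$ of $r$.
- *Inside $W_s$.* By (c), each point of $I$ is covered by a lighter disk, and hence by its old owner. By (b), all points of $I$ have the same old owner $t$. ∎

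Call a run *seeded* if it contains a seed of its disk. Applying Lemma 4 repeatedly, every run is contained in a seeded run of no greater weight. By Lemma 3, therefore:

> The disks of a minimum-weight cover by seeded runs form an optimal solution, and there are at most $n+4m$ seeded runs.

## 4. The algorithm

We find the seeds, extend them to runs, and solve the interval problem. Each step takes $O(N\log N)$ time and $O(N)$ space.

**Step 1: windows and seeds of types (a) and (b).** Perform the insertions of Section 3, storing the first point and the owner of each block in a balanced search tree. The lightest disk has the single block $[1,n]$.

For each later disk $s$, the new owner of a point is either its old owner or $s$, and one comparison decides which. New owners are nondecreasing, so we can find $\ell$ and $r$ by binary search, first among the blocks and then inside one block. Update the tree as in the proof of Lemma 4, with $O(m)$ insertions and deletions over all disks. Among $\ell$, $r$ and the deleted points, those covered by $s$ are its seeds of types (a) and (b).

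**Step 2: seeds of type (c).** For each point $i$ we need the lightest disk covering it. This disk has a smaller value $A(i,\cdot)$ than all lighter disks, so its window contains $i$. The disks whose windows contain $i$ are the successive owners of $i$. In order of weight, their values $A(i,\cdot)$ are therefore nonincreasing.

Scan $i=1,\dots,n$, keeping the disks whose windows contain $i$ in a balanced search tree ordered by weight. Each disk is inserted and deleted at most once. One binary search finds the first stored disk with $A(i,\cdot)\le0$. If there is none, no cover exists.

**Step 3: extending seeds to runs.** Build a balanced binary tree with leaves $1,\dots,n$ in order. For a disk $s$, the *winner* of a node is the point $i$ in its subtree maximizing $A(i,s)$, with ties going to the smaller index. For Euclidean disks, this is the point farthest from the center of $s$. The disk covers all points in a subtree exactly when it covers the winner.

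Suppose the winners for $s$ are stored at the nodes, and let $i$ be a seed of $s$. The points after $i$ split into $O(\log n)$ subtrees. Take the first whose winner is uncovered, and descend in it, always to the leftmost child whose winner is uncovered. This finds the first uncovered point after $i$, if there is one. The last uncovered point before $i$ is found symmetrically. So the run containing $i$ is found in $O(\log n)$ time.

It remains to maintain the winners for $s=1,\dots,m$ in turn. By (M2), if $i<j$ and $A(i,s)\ge A(j,s)$, then the same holds for all larger $s$. So the winner of a node can only move left. Each internal node $v$ thus has a single *switching time* $\theta_v\in[1,m+1]$: it takes the winner of its right child for $s<\theta_v$, and that of its left child for $s\ge\theta_v$.

Compute the switching times bottom-up, each by binary search on $s$. At a node of height $h$, a probe finds the winners of the two children in $O(h)$ time, by following the known switching times downward, and compares them. The heights of all nodes sum to $O(n)$, so this takes $O(n\log N)$ time in total.

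Now let every internal node point to its right child and copy that child's winner. For $s=1,\dots,m$, redirect each node with $\theta_v=s$ to its left child and refresh the copies on its path to the root. Then extend the seeds of $s$. Each node is redirected at most once, so all updates together take $O(n\log N)$ time.

**Step 4: covering by intervals.** Let $D(i)$ be the minimum weight of a set of seeded runs covering $[1,i]$, with $D(0)=0$. Some run $[a,b]$ of such a set contains $i$, and the others must cover $[1,a-1]$. Hence

$$D(i)=\min\{\,w+D(a-1)\ :\ [a,b]\text{ is a seeded run of weight }w,\ a\le i\le b\,\}.$$

For $i=1,\dots,n$, insert the runs starting at $i$ into a min-heap with keys $w+D(i-1)$. Discard the top run as long as it ends before $i$. The top key is then $D(i)$. Tracing the minimizing runs back from $D(n)$ gives an optimal cover.

This proves Theorem 2, and with it Theorem 1. ∎

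## 5. Further consequences

This section is not needed for Theorem 1. It shows that the remaining algorithmic results of [1] also follow, with better bounds.

**Corollary 5.** *A minimum-weight cover can be found in $O(N\log N)$ time for lower half-planes, and for unit disks whose centers are separated from the points by a line.*

*Proof.* Sort the points by $x_i$. For half-planes $y\le a_sx+b_s$, sorted by slope, take $A(i,s)=y_i-a_sx_i-b_s$. The Monge inequality becomes $(a_t-a_s)(x_j-x_i)\ge0$, which holds.

For unit disks, let the centers be $(c_s,d_s)$, sorted by $c_s$, with $d_s\le0\le y_i$. Take $A(i,s)=g(x_i-c_s)+y_i-d_s$, where

$$g(u)=-\sqrt{1-u^2}\ \text{ for }|u|\le1,\qquad g(u)=K(|u|-1)\ \text{ for }|u|>1.$$

For $K>0$, we have $A(i,s)\le0$ exactly when the disk contains the point. For large $K$, the piecewise linear interpolant of $g$ at $\pm1$ and the finitely many numbers $x_i-c_s$ is convex. So $A$ has the form (1). Each comparison is linear in $K$, and is decided by the coefficient of $K$ and then by the constant term. ∎

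**Corollary 6.** *A minimum-weight cover by arbitrary half-planes can be found in $O(n^2N\log N)$ time.*

For $m=n$ this is $O(n^3\log n)$, compared with $O(n^4\log n)$ in [1] and $O(n^{7/2}\log^2n)$ in [2]. The reduction below is that of [1]; we include a proof.

*Proof.* Rotate so that no bounding line is vertical, and fix an optimal cover. Let $U$ be the complement of the union of its lower half-planes, and $V$ the complement of the union of its upper half-planes. Both sets are convex. The set $U$ is closed under moving up, and $V$ under moving down. No input point lies in $U\cap V$. Let $X$ and $Y$ be the sets of input points in $U$ and $V$, respectively.

Suppose the convex hulls of $X$ and $Y$ meet. Consider the lower boundary of the first hull minus the upper boundary of the second, as a function on their common $x$-range. It is piecewise linear and somewhere nonpositive, so it is nonpositive at a vertex of one of these boundaries. Thus a point of $X$ lies on or below the hull of $Y$, or a point of $Y$ lies on or above the hull of $X$. That point lies in $U\cap V$, a contradiction.

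So some line avoiding the input points separates $X$ from $Y$. The points on the side of $X$ are covered by upper half-planes of the optimal cover, and the rest by its lower half-planes. Enumerate the $O(n^2)$ ordered partitions of the points by a line, using the cells of the dual line arrangement. For each, solve the two one-sided problems by Corollary 5. Return the best combined cover. ∎

Finally, the transpose of a Monge matrix is Monge. So in the settings of Theorem 1 and Corollary 5, a minimum-weight *hitting set*, with weights on the points, can also be found in $O(N\log N)$ time. For Euclidean disks centered on a line, this improves the $O(N\log N+\kappa\log m)$ bound of [9].
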